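\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nz}{\mathcal{N}^{\mathrm{z}}_\rho}
\newcommand{\Nc}{\mathcal{N}^{\mathrm{c}}_\rho}
\newcommand{\Np}{\mathcal{N}^{+}_\rho}
\newcommand{\Nm}{\mathcal{N}^{-}_\rho}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}.}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
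\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}

\title[Local repulsion of all orders for the GEF]{Local repulsion of all orders between zeros and critical points of the Gaussian Entire Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of every mixed factorial moment of the numbers of zeros, saddle points and local maxima of the weighted Gaussian entire function in a disk of radius $\rho\to0$, and of the probability that these numbers reach any three given values. Each of these quantities is asymptotic to a positive multiple of an explicit power of $\rho$, with exactly one exception: three saddle points and two maxima occur with probability of order $\rho^{16}\log(1/\rho)$. This extends to all orders the second order estimates of Haimi, Odelius and Romero. The proof is based on anti-holomorphic dynamics.
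\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Results}
Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussian variables. The \emph{Gaussian entire function} (GEF) and its \emph{covariant derivative} are
\[
G(z)=\sum_{n=0}^\infty\frac{\xi_n}{\sqrt{n!}}z^n,\qquad F(z)=\bar z\,G(z)-G'(z).
\]
A zero of $F$ is a \emph{critical point} of $G$. It is a saddle point of the weighted amplitude $e^{-|z|^2/2}|G(z)|$ if the real Jacobian $\jac F$ is positive there, and a local maximum if $\jac F$ is negative. We write $\Nz$, $\Np$ and $\Nm$ for the numbers of zeros, saddles and maxima in $B_\rho=\{|z|<\rho\}$, and $\Nc=\Np+\Nm$. The three point processes are jointly stationary, and
\begin{equation}\label{eq_first}
\E\Nz=\rho^2,\qquad \E\Np=\tfrac43\rho^2,\qquad \E\Nm=\tfrac13\rho^2,
\end{equation}
see \cite{DSZ,HOR,HKPV}. For integers $a,b,c\ge0$, and with $(x)_a=x(x-1)\cdots(x-a+1)$, let
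\[
M_\rho(a,b,c)=\E\big[(\Nz)_a\,(\Np)_b\,(\Nm)_c\big],\qquad
\Pi_\rho(a,b,c)=\PP\big[\Nz\ge a,\ \Np\ge b,\ \Nm\ge c\big].
\]
Haimi, Odelius and Romero \cite[Theorem 1.1]{HOR} found the order of magnitude of $M_\rho(a,b,c)$ for $a+b+c=2$:
\begin{gather*}
M_\rho(0,1,1)\asymp\rho^4,\qquad M_\rho(2,0,0)\asymp M_\rho(1,1,0)\asymp\rho^6,\\
M_\rho(0,2,0)\asymp M_\rho(0,0,2)\asymp\rho^7,\qquad M_\rho(1,0,1)\asymp\rho^{20}.
\end{gather*}
We treat all triples $(a,b,c)$ and obtain asymptotic equivalences. The exponents are built from
\[
\alpha(k)=1+\frac{k(k+1)}2,\qquad \beta(m)=m^2+3m-2,\qquad \tau(n,j)=n(n+1)+(2j+6)\,1_{j\ge1}.
\]
For $a=0$ we set
\begin{equation}\label{eq_kappa0}
\begin{gathered}
\kappa(0,b,c)=\min\{\alpha(k),\beta(m)\},\\
k=\max\{b+c,\,2b-1,\,2c-1\},\qquad m=\max\big\{c+1,\lceil\tfrac{b+1}2\rceil\big\}.
\end{gathered}
\end{equation}
For $a\ge1$ we set $\kappa(a,0,0)=a(a+1)$ and, if $b+c\ge1$,
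\begin{equation}\label{eq_kappa1}
\kappa(a,b,c)=\tau(n,j),\qquad n=\max\big\{a,\,c+2,\lceil\tfrac{b+3}2\rceil\big\},\qquad j=\max\{c,\,b+1-n\}.
\end{equation}
Finally, let
\[
\Theta_\rho(a,b,c)=\begin{cases}\rho^{16}\log(1/\rho)&\text{if }(a,b,c)=(0,3,2),\\ \rho^{\kappa(a,b,c)}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{th_main}
For every $(a,b,c)\neq(0,0,0)$ there are constants $C_{a,b,c},C'_{a,b,c}\in(0,\infty)$ such that, as $\rho\to0^+$,
\[
M_\rho(a,b,c)\sim C_{a,b,c}\,\Theta_\rho(a,b,c)\qquad\text{and}\qquad \Pi_\rho(a,b,c)\sim C'_{a,b,c}\,\Theta_\rho(a,b,c).
\]
\end{theorem}

We single out some special cases. The letter $C$ stands for a positive constant that depends on the moment in question.

\begin{coro}\label{coro_main}
The following hold as $\rho\to0^+$.
\begin{itemize}
\item[(i)] $\E(\Nm)_c\sim C\rho^{2c^2-c+1}$ for $1\le c\le6$, and $\E(\Nm)_c\sim C\rho^{c^2+5c+2}$ for $c\ge7$.
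\item[(ii)] $\E(\Np)_b\sim C\rho^{\beta(\lceil(b+1)/2\rceil)}$ for $b\ge3$.
\item[(iii)] $\E[\Nz\cdot(\Nm)_c]\sim C\rho^{(c+3)(c+4)}$ for $c\ge1$.
\item[(iv)] $\E(\Nc)_3\sim C\rho^7$, $\E(\Nc)_4\sim C\rho^8$, $\E(\Nc)_5\sim C\rho^{16}\log(1/\rho)$, and
\[
\E(\Nc)_\ell\sim C\rho^{\beta(\lceil(\ell+2)/3\rceil)},\qquad \ell\ge6.
\]
\end{itemize}
\end{coro}

Thus quadruples of critical points have the same order of frequency as for a Poisson process, although triples are much rarer than Poisson triples. Seven critical points are less likely than five only by a logarithmic factor.

The proof of Theorem \ref{th_main} shows that the constants exist, but does not evaluate them. In second order, $C_{2,0,0}=\frac12$ and $C_{0,1,1}=\frac13$ are known \cite{HOR,HKPV}. The other four can be extracted from the expansions in \cite{HOR}.

\begin{prop}\label{prop_const}
Let $X_1,X_2,X_3$ be independent standard real Gaussian variables, $W=3X_1^2+\frac{\sqrt5-1}3X_2^2-\frac{\sqrt5+1}3X_3^2$ and $W_\pm=\max\{\pm W,0\}$. Then
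\[
C_{1,1,0}=8,\qquad C_{1,0,1}=\frac{2431}{72},\qquad C_{0,2,0}=\frac{64\,\E[W_+^3]}{4725\,\pi},\qquad C_{0,0,2}=\frac{64\,\E[W_-^3]}{4725\,\pi}.
\]
\end{prop}

\subsection{Clusters of the weighted amplitude}
The squared weighted amplitude of $G$ is distributed as the spectrogram of complex white noise with a Gaussian window \cite{BFC}, so Theorem \ref{th_main} gives the frequency of every kind of tight cluster of spectrogram landmarks. Here is an informal account of the three exponents. Critical points are the fixed points of the anti-holomorphic map $T=\overline{G'/G}$. Maxima are attracting and saddles are repelling.

The exponent $\alpha(k)$ is the price of $k$ critical points lined up along a ridge, on which saddles and maxima alternate. The exponent $\beta(m)$ is the price of making $T$ resemble, at scale $\rho$, the conjugate of a polynomial of degree $m\ge2$. Such a map can have $m-1$ attracting and $2m-1$ repelling fixed points, and no more. For three saddles and two maxima the two prices agree, and all scales between $\rho$ and $1$ contribute equally. This produces the logarithm.

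If the disk contains zeros, $G$ resembles a polynomial of some degree $n$, which costs $\rho^{n(n+1)}$ and yields $n-1$ saddles. To create $j$ maxima and $j$ further saddles, one squeezes $j+1$ zeros of $G'$ into a disk of radius $\rho^{1+2/j}$, at the additional cost $\rho^{2j+6}$.

\subsection{Related literature}
The closest work is \cite{HOR}, which relies on two-point Kac--Rice formulas. For zeros alone, the order $\rho^{a(a+1)}$ follows from the work of Nazarov and Sodin \cite{NS}. Pairs of critical points were studied by Baber \cite{Baber}, and pairs formed by a zero and a critical point by Feng \cite{Feng}. Two-point functions for iterated covariant derivatives of $G$ have recently been investigated by Abreu and Shirai \cite{AS} and by Bellourak, Meignen, Polisano and Nahon \cite{BMPN}. For real isotropic Gaussian fields, second order repulsion of critical points is the subject of \cite{AD,BCW,LL}. We know of no earlier sharp estimate for $M_\rho(a,b,c)$ with $a+b+c\ge3$ and $b+c\ge1$.

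Our tools come from other areas. The idea of counting solutions of $\bar z=f(z)$ by combining Fatou's theorem on attracting basins with the argument principle is due to Khavinson and \'Swi\k{a}tek \cite{KS}, see also \cite{KN}. Lemma \ref{lem_count} is a local version of their argument. The extremal polynomials in our lower bounds were constructed by Geyer \cite{Geyer}. Proposition \ref{prop_trans} adapts Thurston's contraction principle for quadratic differentials, in the form with multiple poles developed by Epstein \cite{Epstein}. The passage from orders of magnitude to asymptotic equivalence uses a theorem of Comte, Lion and Rolin \cite{CLR,LR}.

\subsection{Organization}
Section \ref{sec_prelim} contains notation and quoted results. Section \ref{sec_trunc} replaces $G$ by a Taylor polynomial, and Section \ref{sec_count} gives the deterministic restrictions on the numbers of critical points. The case $a\ge1$ is treated in Section \ref{sec_zeros}. The case $a=0$ is prepared in Section \ref{sec_deg} and treated in Section \ref{sec_crit}. Theorem \ref{th_main} and Corollary \ref{coro_main} are proved in Section \ref{sec_proof}, and Proposition \ref{prop_const} in the Appendix (Section \ref{sec_app}).

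\section{Preliminaries}\label{sec_prelim}
The imaginary unit is $\ii$, area measure is $dA$, and $\Delta$ denotes the Vandermonde determinant. We identify the space $\cP_N$ of polynomials $g(z)=\sum_{i=0}^Ng_iz^i$ with $\C^{N+1}$. The triple $(a,b,c)$ and an integer $N\ge2(a+b+c)+5$ are fixed, implied constants may depend on them, and $\rho$ is sufficiently small.

For $g\in\cP_N$ we write $F_g=\bar zg-g'$ and $f=g'/g$. Then
\begin{equation}\label{eq_jac}
\jac F_g=|\bar zg'-g''|^2-|g|^2 .
\end{equation}
Let $\Nz(g)$ be the number of distinct zeros of $g$ in $B_\rho$, and $\cN^\pm_\rho(g)$ the number of zeros of $F_g$ in $B_\rho$ with $\pm\jac F_g>0$. If $g$ has simple zeros, the zeros of $F_g$ are the fixed points of $T=\bar f$, and $\jac F_g=|g|^2(|f'|^2-1)$ at these points. We set
\[
E_\rho=\{g\in\cP_N:\ \Nz(g)\ge a,\ \Np(g)\ge b,\ \Nm(g)\ge c\},\qquad v(\rho)=\vol(E_\rho\cap\Omega),
\]
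where $\Omega=\{g:\max_i|g_i|\le1\}$. The set $E_\rho$ is invariant under multiplication by non-zero scalars. Its intersection with any fixed bounded set therefore has volume $\lesssim v(\rho)$.

We call $g$ \emph{generic} if $g_0g_1\ne0$, the zeros of $g$ are simple, and for every zero $\zeta\in B_1$ of $F_g$ we have that $\jac F_g(\zeta)\neq0$ and that $g'-\bar\zeta g$ has only simple zeros.

\begin{lemma}
Almost every $g\in\cP_N$ is generic.
\end{lemma}
\begin{proof}
Only the conditions on $\zeta$ need an argument. With all coefficients except $g_1$ fixed, $F_g=(1-|z|^2)(\Phi(z)-g_1)$ with $\Phi$ smooth on $B_1$, and Sard's theorem gives the condition on the Jacobian. If $g$ has simple zeros and the last condition fails, then $f(\bar w)=w$ for one of the finitely many critical values $w$ of $f$. For the polynomial $g(tz)$, $t>0$, this equation becomes $f(t^2\bar w)=w$, with $f$ and $w$ still associated with $g$. It has finitely many solutions $t$ if $w\ne0$, and none if $w=0$ and $g_0g_1\neq0$. Since the maps $g\mapsto g(t\,\cdot)$ are linear automorphisms of $\cP_N$, Fubini's theorem shows that the exceptional set is null.
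\end{proof}

Let $\eta=2^{-N}/(100N^2)$. We say that $n$ is \emph{dominant for $g\ne0$ at scale $s$} if $|g_i|s^i\le\eta|g_n|s^n$ for all $i\ne n$. In that case
\begin{equation}\label{eq_dom}
|g(z)-g_nz^n|\le\tfrac1{100}|g_nz^n|,\qquad |zg'(z)-ng_nz^n|\le\tfrac1{100}|g_nz^n|,\qquad s/2\le|z|\le s.
\end{equation}

\begin{lemma}\label{lem_dom}
There is $C=C(N)$ such that, for all $g\in\cP_N\setminus\{0\}$ and $r>0$, some index is dominant for $g$ at some scale $s\in[r,Cr]$.
\end{lemma}
\begin{proof}
For two non-zero coefficients $g_i,g_l$, the ratio $|g_i|s^i/(|g_l|s^l)$ lies in $[\eta,1/\eta]$ only for $\log s$ in an interval of length at most $2\log(1/\eta)$. Choose $\log s$ outside these finitely many intervals.
\end{proof}

We quote two results.

\begin{theorem}[{\cite[Theorem 1]{Geyer}}]\label{th_geyer}
For every $m\ge2$ there are a polynomial $p$ of degree $m$ and $m-1$ distinct points $u$ at which $p(u)=\bar u$ and $p'(u)=0$.
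\end{theorem}
Replacing $p(u)$ by $p(\lambda u)/\bar\lambda$ for a suitable $\lambda\neq0$, we may take $p$ monic.

\begin{theorem}[\cite{CLR}, see also \cite{LR}]\label{th_clr}
If $Y\subset(0,1)\times\R^d$ is bounded and semialgebraic, then the volume of its fiber $Y_\rho\subset\R^d$ is a polynomial in finitely many globally subanalytic functions of $\rho$ and their logarithms.
\end{theorem}
A globally subanalytic function of one variable has a convergent Puiseux expansion at $0^+$. So, for small $\rho$, $\vol(Y_\rho)$ is a polynomial in $\log\rho$ whose coefficients are convergent Puiseux series. If the volume is positive for small $\rho$, it follows that
\begin{equation}\label{eq_clr}
\vol(Y_\rho)\sim C\rho^t\log^e(1/\rho)\qquad\text{for some }C>0,\ t\in\mathbb{Q},\ e\in\mathbb{N}_0.
\end{equation}

\section{Reduction to polynomials}\label{sec_trunc}
Let $G_N\in\cP_N$ be the Taylor polynomial of $G$ at the origin.

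\begin{prop}\label{prop_trunc}
We have $\Pi_\rho(a,b,c)=\PP[G_N\in E_\rho]+O(\rho^{N-5})$.
\end{prop}
\begin{proof}
The variable $\Xi=\sum_n(1+n)^3|\xi_n|/\sqrt{n!}$ has moments of all orders, so we may work on the event $\Xi\le1/\rho$. For $0\le t\le1$ let $G^t=G_N+t(G-G_N)$ and $F^t=\bar zG^t-(G^t)'$. Put $\delta=\rho^{N-3}$. On $\overline{B_\rho}$, the derivatives of $G^t$ of order at most three are bounded by $1/\rho$, and those of $G^t-G$ of order at most two by $\rho^{N-2}$. By \eqref{eq_jac},
\[
|G^t-G|+|F^t-F|+|\jac F^t-\jac F|\lesssim\delta\quad\text{on }\overline{B_\rho},
\]
and $G$, $F$, $\jac F$ have Lipschitz constants $O(\rho^{-2})$ there.

Suppose that no $G^t$ or $F^t$ vanishes on $\partial B_\rho$, and that no $F^t$ has a zero with vanishing Jacobian in $B_\rho$. Then $G$ and $G_N$ have the same three counts. For zeros, which are almost surely simple, this is the argument principle. For critical points it follows from the implicit function theorem.

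Take $\delta\rho^2$-nets of $\partial B_\rho$ and of $B_\rho$, with $O((\delta\rho)^{-1})$ and $O((\delta\rho)^{-2})$ points. If our supposition fails, then $\min\{|G|,|F|\}\lesssim\delta$ at a point of the first net, or $|F|+|\jac F|\lesssim\delta$ at a point of the second. The Gaussian vector $(F,\bar zG'-G'',G)(z)$ is uniformly non-degenerate near $z=0$, where it equals $(-\xi_1,-\sqrt2\xi_2,\xi_0)$. Also, $\{w\in\C:||w|^2-y|\le\delta\}$ has area at most $2\pi\delta$ for every $y$. At a given point the two events thus have probabilities $O(\delta^2)$ and $O(\delta^3)$. The union bound gives $O(\delta\rho^{-2})=O(\rho^{N-5})$.
\end{proof}

\section{Counting critical points}\label{sec_count}

\begin{lemma}\label{lem_count}
Let $g$ be generic, $0<s\le\frac12$, and assume that $|g'|>3s|g|$ on $\partial B_s$. Let $\nu$ be the number of zeros of $g'$ in $B_s$. Counting zeros of holomorphic functions with multiplicity, we have the following.
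\begin{itemize}
\item[(i)] If $|w|<s$ and $0<t\le2s$, each component $U$ of $\{z\in B_s:|f(z)-w|<t\}$ contains a number $\nu_U\ge1$ of zeros of $f-w$, and exactly $\nu_U-1$ zeros of $f'$.
\item[(ii)] Each maximum $\omega\in B_s$ lies in a domain $V_\omega\subset B_s$ that contains a zero of $f'$ and satisfies $T(V_\omega)\subset V_\omega$. These domains are pairwise disjoint.
\item[(iii)] $\cN^+_s(g)=\nu+\cN^-_s(g)$ and $\cN_s^-(g)\le(\nu-1)_+$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $|f-w|>2s$ on $\partial B_s$, the map $f-w:U\to B_t$ is proper, of some degree $\nu_U\geq1$. By the Riemann--Hurwitz formula it suffices to show that $U$ is simply connected. If it is not, some Jordan curve $\Gamma\subset U$ encloses a point where $|f-w|\ge t$. Choose a regular value $t'\in(\max_\Gamma|f-w|,t)$ of $|f-w|$, and let $H$ be the set of points inside $\Gamma$ where $|f-w|>t'$, poles included. The function $h=1/(f-w)$ maps $H$ properly onto $B_{1/t'}$. Its degree $d\ge1$ is the number of poles of $f$ in $H$, all of which are simple with residue $1$. On $\partial H$ we have $\bar h=(f-w)/t'^2$. Hence
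\[
\int_H\overline{h'}\,dA=\frac1{2\ii}\int_{\partial H}\bar h\,dz=\frac{\pi d}{t'^2}=\int_H|h'|^2\,dA .
\]
By the Cauchy--Schwarz inequality, $H$ has area at least $\pi d/t'^2>\pi$. This contradicts $H\subset B_s$.

(ii) The map $T$ is proper from $D=\{z\in B_s:|f(z)|<s\}$ to $B_s$. The points whose orbits stay in $D$ and converge to $\omega$ form an open set, which equals its own preimage in $D$. Let $V_\omega$ be the component of this set containing $\omega$. Then $T:V_\omega\to V_\omega$ is proper. If $f'$ had no zero in $V_\omega$, this map would be a covering, and hence a local isometry of the hyperbolic metric of $V_\omega$. That would force $|f'(\omega)|=1$, whereas $|f'(\omega)|<1$. Disjointness is clear.

(iii) On $\partial B_s$, the functions $F_g$ and $-g'$ have the same winding number $\nu$, which gives the identity. The domains $V_\omega$ lie in $D$, and by (i) the set $D$ contains at most $(\nu-1)_+$ zeros of $f'$.
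\end{proof}

By \eqref{eq_dom} and Rouch\'e's theorem, if $n\ge1$ is dominant for a generic $g$ at a scale $s\le\frac12$, then the lemma applies with $\nu=n-1$, and
\begin{equation}\label{eq_counts}
\cN^{\mathrm z}_s(g)=n,\qquad \cN^+_s(g)=n-1+\cN^-_s(g),\qquad \cN^-_s(g)\le(n-2)_+ .
\end{equation}

\section{Zeros and critical points}\label{sec_zeros}
In this section $a\ge1$. In view of \eqref{eq_counts}, we call $(n,j)$ \emph{admissible} if
\[
n\ge a,\qquad n-1+j\ge b,\qquad c\le j\le(n-2)_+ .
\]
Then $\kappa(a,b,c)$ is the minimum of $\tau(n,j)$ over admissible pairs. This is clear if $b=c=0$. Otherwise, \eqref{eq_kappa1} gives the least admissible $n$, which is at least $2$, and the least $j$ for that $n$. Passing from $n$ to $n+1$ increases $n(n+1)$ by $2n+2$ and lowers the least admissible $j$ by at most one. This saves at most $8$ in the second term of $\tau$, and saves nothing if $n=2$.

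We first estimate an integral over clustered configurations.

\begin{lemma}\label{lem_int}
Let $I_0\ne\emptyset$ and $I_1$ be disjoint subsets of $[d]=\{1,\dots,d\}$ with union $I$. Let $\iota(i)=0$ for $i\in I_0$ and $\iota(i)\in[d]\setminus I$ for $i\in I_1$. For $K,\lambda>0$, let $X$ be the set of $x\in(B_K)^d$ such that, with $x_0=0$,
\begin{equation}\label{eq_X}
|x_i-x_{\iota(i)}|\prod_{l\in[d]\setminus\{i\}}|x_i-x_l|\le\lambda\quad(i\in I),\qquad
\Big(\max_{i\in I_0}|x_i|\Big)^{|I_0|}\prod_{l\in[d]\setminus I_0}|x_l|\le\lambda .
\end{equation}
Then $\int_X|\Delta(x_1,\dots,x_d)|^2\,dx\le C(d,K)\,\lambda^{|I|+1}$.
\end{lemma}
\begin{proof}
Since $|\Delta|^2=\prod_i\prod_{l\ne i}|x_i-x_l|$, the first condition gives $|\Delta|^2\lesssim\lambda^{|I|}\prod_{i\in I}|x_i-x_{\iota(i)}|^{-1}$. We integrate in $(x_i)_{i\in I_0}$ first. As $\int_{B_t}|x|^{-1}dA=2\pi t$, the second condition shows that the integral of $\prod_{i\in I_0}|x_i|^{-1}$ is $\lesssim\lambda\prod_{l\in[d]\setminus I_0}|x_l|^{-1}$. Next, for $i\in I_1$,
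\[
\int_{B_K}\frac{dA(x_i)}{|x_i|\,|x_i-x_{\iota(i)}|}\lesssim1+\big|\log|x_{\iota(i)}|\big| .
\]
Each remaining variable carries a factor $|x_l|^{-1}$ times a power of a logarithm, which is integrable.
\end{proof}

\begin{prop}\label{prop_zeros}
If $a\ge1$, then $v(\rho)\asymp\rho^{\kappa(a,b,c)}$.
\end{prop}
\begin{proof}
\step{1} We begin with the upper bound. Let $g\in E_\rho\cap\Omega$ be generic, and let $n$ be dominant at a scale $s\in[\rho,C\rho]$. Then $n\ge1$, because $g$ vanishes somewhere in $B_s$. With $j=\cN_s^-(g)$, the pair $(n,j)$ is admissible by \eqref{eq_counts}. There are finitely many possible pairs, so it suffices to show that the polynomials leading to a given one lie in a set of volume $O(\rho^{\tau(n,j)})$. Dominance gives $|g_i|\lesssim\rho^{n-i}$ for $i<n$, which settles the case $j=0$.

Let $j\ge1$ and $d=n-2\geq1$. Pick a maximum $w_0\in B_s$ and put $P=g'-\bar w_0g=g\cdot(f-\bar w_0)$. By \eqref{eq_dom}, $|P-ng_nz^{n-1}|\le\frac12|g_nz^{n-1}|$ for $s/2\le|z|\le s$. So $P$ has exactly $n-1$ zeros $w_0,w_1,\dots,w_d$ in $B_s$. They lie in $B_{s/2}$, and they are distinct because $g$ is generic. The maximum and minimum principles give
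\begin{equation}\label{eq_P}
|P(z)|\asymp|g_n|\prod_{i=0}^d|z-w_i|,\qquad |g(z)|\lesssim|g_n|\rho^n,\qquad z\in B_s .
\end{equation}
Using \eqref{eq_jac}, $\jac F_g(w_0)<0$ and $|g_n|\le1$, we deduce
\begin{equation}\label{eq_ders}
|\jac F_g(w_0)|\le|g(w_0)|^2\lesssim\rho^{2n},\qquad |P'(w_i)|\lesssim\prod_{0\le l\le d,\ l\ne i}|w_i-w_l| .
\end{equation}

\step{2} We claim that the points $x_i=(w_i-w_0)/\rho$ satisfy \eqref{eq_X} with $\lambda=C\rho^2$, for some $I_0,I_1,\iota$ with $|I|\ge j$.

For each maximum $\omega\in B_s$ let $t_\omega=\sup_{V_\omega}|z-w_0|\le2s$. Since $V_\omega$ is open and $T$-invariant, $|f-\bar w_0|=|T-w_0|<t_\omega$ on $V_\omega$. So $V_\omega$ lies in a component $U_\omega$ of $\{z\in B_s:|f-\bar w_0|<t_\omega\}$. Any two of the sets $U_\omega$ are nested or disjoint. Let $\mathcal U$ be the family of the maximal ones. By Lemma \ref{lem_count}(i) and (ii), each $U\in\mathcal U$ contains $\nu_U\ge2$ of the points $w_i$, and
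\[
\sum_{U\in\mathcal U}(\nu_U-1)\ge j .
\]
By construction, $\sup_U|f-\bar w_0|\le\sup_U|z-w_0|$. With \eqref{eq_P} this gives
\[
\sup_{z\in U}\prod_{i=0}^d|z-w_i|\lesssim\rho^n\sup_{z\in U}|z-w_0| .
\]
A connected set of diameter $D$ cannot be covered by $d+1$ disks of radius $D/(4d+4)$. Hence there is a point $z'\in U$ with $|z'-w_i|\gtrsim\sup_U|z-w_i|$ for all $i$ simultaneously. Evaluating the product at $z'$ and cancelling the factor with $i=0$, we obtain
\begin{equation}\label{eq_cluster}
\prod_{l=1}^d\sup_{z\in U}|z-w_l|\lesssim\rho^{d+2},\qquad U\in\mathcal U .
\end{equation}

Let $U_0\in\mathcal U$ contain $w_0$, and let $I_0=\{i\ge1:w_i\in U_0\}$. In every other $U\in\mathcal U$ select one point $w_l$. For each of the remaining points $w_i\in U$, put $i$ into $I_1$ and set $\iota(i)=l$. Then $|I|=\sum_U(\nu_U-1)\geq j$. The first condition in \eqref{eq_X} follows from \eqref{eq_cluster} for the set $U$ containing $w_i$ and $w_{\iota(i)}$. For the second we take $U=U_0$. A factor with $l\notin I_0$ is then at least $|w_0-w_l|$, and a factor with $l\in I_0$ is at least $\frac12\operatorname{diam}U_0\ge\frac12\max_{i\in I_0}|w_i-w_0|$. This proves the claim.

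\step{3} Fix $g_0$ and $g_n,\dots,g_N$. The $n-1$ equations
\[
g'(w_i)-\bar w_0\,g(w_i)=0,\qquad 0\le i\le d,
\]
form a linear system for $g_1,\dots,g_{n-1}$. The determinant $\det[\,lw_i^{l-1}-yw_i^l\,]_{0\le i\le d,\,1\le l\le n-1}$ is a polynomial in $(w,y)$ that is antisymmetric in $w$. It equals $\Delta(w_0,\dots,w_d)$ times a polynomial whose value at $y=0$ is $\pm(n-1)!$. For distinct points $w_i\in B_{C\rho}$ the system thus has a unique solution $(g_1,\dots,g_{n-1})=\Psi(w_0,\dots,w_d)$, and $\Psi$ is smooth.

The equation with $i=0$ reads $F_g(w_0)=0$, and the $i$-th equation involves only the points $w_0$ and $w_i$. So the differential of the system with respect to $w$ is block triangular. At the tuples where \eqref{eq_ders} holds, the real Jacobian of $\Psi$ satisfies
\[
|\det D\Psi|\asymp\frac{|\jac F_g(w_0)|\prod_{i=1}^d|P'(w_i)|^2}{|\Delta(w_0,\dots,w_d)|^2}\lesssim\rho^{2n}|\Delta(w_1,\dots,w_d)|^2 .
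\]
The volume of an image is at most the integral of the absolute Jacobian. We integrate over $w_0\in B_{C\rho}$ and substitute $w_i=w_0+\rho x_i$. By Step 2 and Lemma \ref{lem_int}, the possible $(g_1,\dots,g_{n-1})$ have volume $\lesssim\rho^{2n}\cdot\rho^2\cdot\rho^{d(d+1)}\cdot\rho^{2j+2}$. Integration over $|g_0|\lesssim\rho^n$ contributes another factor $\rho^{2n}$. The total exponent is
\[
4n+(n-2)(n-1)+2j+4=n(n+1)+2j+6,
\]
and the upper bound follows.

\step{4} For the lower bound, let $(n,j)$ be an admissible pair with $\tau(n,j)=\kappa(a,b,c)$, namely $(a,0)$ or the pair in \eqref{eq_kappa1}. If $j=0$, consider the $g\in\Omega$ with $|g_n|\ge\frac12$ and $|g_i|\le\frac\eta2\rho^{n-i}$ for $i<n$. They have volume $\asymp\rho^{n(n+1)}$, and $n$ is dominant for them at scale $\rho$. The generic ones belong to $E_\rho$ by \eqref{eq_counts}.

Let $j\ge1$ and write $m=j+1\le n-1$. Let $p=\sum p_iu^i$ be a monic polynomial of degree $m$ as in Theorem \ref{th_geyer}. Let $\theta$ be a small constant, $K$ a large one, and
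\[
\sigma=\rho/K,\qquad \delta=\sigma^{(m+1)/(m-1)} .
\]
For $\zeta\in B_\sigma$ expand $g=\sum h_i(z-\zeta)^i$ and $g'-\bar\zeta g=\sum P_i(z-\zeta)^i$, so that $P_i=(i+1)h_{i+1}-\bar\zeta h_i$. Then $(h_0,P_0,\dots,P_{N-1})$ are linear coordinates on $\cP_N$, with a Jacobian independent of $\zeta$. Let $Y_\zeta$ be the polydisk defined by $|h_0-\sigma^n|\le\theta\sigma^n$ and
\begin{align*}
|P_i-\sigma^n\delta^{1-i}p_i|&\le\theta\,\sigma^n\delta^{1-i}, &&0\le i\le m,\\
|P_i-\sigma^{(n-1-i)_+}|&\le\theta\,\sigma^{(n-1-i)_+}, &&m<i<N .
\end{align*}
Since $\sigma^n\delta^{1-i}=\sigma^{n-1-i}(\delta/\sigma)^{m-i}$, we have $\vol Y_\zeta\asymp\sigma^{n(n+1)}(\delta/\sigma)^{m(m+1)}$.

On $Y_\zeta$ we have $|P_i|\lesssim\sigma^{(n-1-i)_+}$ and $|P_{n-1}-1|\le\theta$. Hence $|h_i|\lesssim\sigma^{(n-i)_+}$ and $|h_n|\asymp1$. The same bounds then hold for the $g_i$, with constants independent of $K$. So $n$ is dominant at scale $\rho$ if $K$ is large and $\rho$ is small. Moreover,
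\[
\frac{F_g(\zeta+\delta u)}{\sigma^n\delta}=\bar u\,\frac{g(\zeta+\delta u)}{\sigma^n}-\sum_i\frac{P_i\,\delta^{i-1}}{\sigma^n}u^i=\bar u-p(u)+O(\theta+\delta/\sigma)
\]
in $C^1$ on bounded sets. The function $\bar u-p(u)$ has $j$ zeros with Jacobian $-1$. For small $\theta$, therefore, $g$ has $j$ maxima within distance $O(\delta)$ of $\zeta$. By \eqref{eq_counts}, the generic elements of $Y_\zeta$ belong to $E_\rho$.

Let $\zeta$ run over $\asymp(\sigma/\delta)^2$ points of $B_\sigma$ that are separated by a large multiple of $\delta$. A generic $g$ belongs to at most $n-2$ of the corresponding sets $Y_\zeta$, again by \eqref{eq_counts}. As $(\delta/\sigma)^{m-1}=\sigma^2$, we conclude that
\[
v(\rho)\gtrsim\sigma^{n(n+1)}(\delta/\sigma)^{(m+2)(m-1)}\asymp\rho^{n(n+1)+2j+6}.\qedhere
\]
\end{proof}

\section{Degenerate critical points}\label{sec_deg}
Let $\phi$ range over a smooth finite-dimensional family of functions that are holomorphic near $0$. We work near a member $\phi^0$ with
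\begin{equation}\label{eq_base}
\phi^0(0)=0,\qquad(\phi^0)'(0)=1 .
\end{equation}
By the implicit function theorem, for $\phi$ close to $\phi^0$ the solutions of $y+\im\phi(x+\ii y)=0$ in a fixed neighborhood of the origin form a real-analytic graph $y=Y(x)$. Put
\[
\gamma(x)=x+\ii Y(x),\qquad R(x)=\phi(\gamma(x))-\overline{\gamma(x)}=\sum_{i\ge0}R_ix^i .
\]
The function $R$ is real, and the fixed points of $\bar\phi$ near $0$ are the points $\gamma(x)$ with $R(x)=0$. With $\phi'$ evaluated at $\gamma(x)$,
\[
Y'=-\frac{\im\phi'}{1+\re\phi'},\qquad R'=\frac{|\phi'|^2-1}{1+\re\phi'} .
\]
A fixed point is thus repelling if $R'>0$ and attracting if $R'<0$. For $\phi=\phi^0$ we have $\gamma(0)=0$ and $\gamma'(0)=1$. A variation $\dot\phi$ of $\phi$ produces the variations
\begin{equation}\label{eq_var}
\dot Y=-\frac{\im\dot\phi(\gamma)}{1+\re\phi'},\qquad \dot R=\re\dot\phi(\gamma)-\dot Y\im\phi'=\re\big[\dot\phi(\gamma)\,\gamma'\big] .
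\end{equation}
For $k\ge2$ let
\[
\Lambda(\phi)=(Y(0),R_0,\dots,R_{k-1})\in\R^{k+1},
\]
and let $\dot\Lambda$ be its differential at $\phi^0$. By \eqref{eq_var}, $\dot\Lambda(\dot\phi)$ depends only on the Taylor coefficients of $\dot\phi$ of order less than $k$. Part (ii) below is the main point of this section: a polynomial can be fully unfolded without raising its degree.

\begin{prop}\label{prop_trans}
\begin{itemize}
\item[(i)] $\dot\Lambda$ maps $\cP_{k-1}$ onto $\R^{k+1}$.
\item[(ii)] If $\phi^0=p$ is a polynomial of degree $e\ge2$ and $\Lambda(p)=0$, then $\dot\Lambda$ maps $\cP_e$ onto $\R^{k+1}$.
\end{itemize}
\end{prop}
\begin{proof}
\step{1} In this proof $\gamma$ and $R$ are those of $\phi^0$, extended holomorphically to complex $x$. By \eqref{eq_var}, the composition of $\dot\Lambda$ with a linear functional on $\R^{k+1}$ has the form
\[
\dot\phi\mapsto\ell_0\im\dot\phi(0)+\re\res_{x=0}\big[L(x)\dot\phi(\gamma(x))\gamma'(x)\big]=\re\res_{u=0}\big[S(u)\dot\phi(u)\big].
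\]
Here $\ell_0,\dots,\ell_k$ are real, $L(x)=\sum_{i=1}^k\ell_ix^{-i}$, and $S$ is the principal part at $0$ of $L(\gamma^{-1}(u))-\ii\ell_0/u$. If $S=0$, then $\ell_k=\dots=\ell_2=0$ and $\ell_1-\ii\ell_0=0$, so the functional is zero.

If the composition vanishes on the complex vector space $\cP_l$, then $\res_0[S\dot\phi]=0$ for all $\dot\phi\in\cP_l$. This means that $S$ contains only powers $u^{-i}$ with $l+2\le i\le k$. For $l=k-1$ this proves (i). For (ii), we assume that $S(u)=O(u^{-e-2})$ at infinity and show that $S=0$.

\step{2} Write $h^*(u)=\overline{h(\bar u)}$. Let $Q=Sp'$, which is a polynomial in $1/u$ of degree at most $k$ and is $O(u^{-3})$ at infinity. We claim that, at every regular value $w\neq0$ of $p$,
\begin{equation}\label{eq_inv}
\widehat Q(w):=\sum_{p(u)=w}\frac{Q(u)}{p'(u)^2}=Q^*(w).
\end{equation}
By the residue theorem,
\[
\widehat Q(w)=\sum_{p(u)=w}\frac{S(u)}{p'(u)}=\res_{u=0}\frac{S(u)}{w-p(u)}=\sum_{i=0}^{k-1}w^{-i-1}\res_0[Sp^i].
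\]
The terms with $i=0,1$ vanish. So $\widehat Q-Q^*$ is a polynomial in $1/w$ that is $O(w^{-3})$ at infinity, and it suffices to show that it is $O(1/w)$ as $w\to0$.

The preimages of $w$ near the non-zero roots of $p$ contribute $O(1)$ to $\widehat Q(w)$, because their sum is an integral of $S/(p-w)$ over a fixed contour. Write the preimage near $0$ as $u=\gamma(x)$. We have $p\circ\gamma=\gamma^*+R$ and $R(x)=O(x^k)$. With $J=(\gamma^*)'/\gamma'$, this gives
\[
w=\gamma^*(x)+O(x^k),\qquad p'(\gamma(x))=J(x)+O(x^{k-1}) .
\]
Since $S(\gamma(x))=L(x)+O(1/x)$, it follows that
\[
\widehat Q(w)=L(x)/J(x)+O(1/x),\qquad Q(\gamma(x))=L(x)J(x)+O(1/x).
\]
As $L^*=L$ and $J^*=1/J$, the second formula yields $Q^*(\gamma^*(x))=L(x)/J(x)+O(1/x)$. The derivative of $Q^*$ has a pole of order at most $k+1$, so $Q^*(w)=Q^*(\gamma^*(x))+O(1/x)$. Since $|x|\asymp|w|$, this proves \eqref{eq_inv}.

\step{3} For small $\delta$ let $D_\delta=\gamma(B_\delta)$. Since $\overline{p(\gamma(x))}=\gamma(\bar x)+O(|x|^k)$, the map $\bar p$ sends $D_\delta$ into $D_{\delta'}$, where $\delta'=\delta+C\delta^k$. As $e\ge2$, we can fix a large $K$ with $p^{-1}(B_K)\subset B_{K/2}$. By \eqref{eq_inv},
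\[
|Q(w)|\le\sum_{\overline{p(u)}=w}\frac{|Q(u)|}{|p'(u)|^2}.
\]
We integrate this over $B_K\setminus D_{\delta'}$, whose preimage under $\bar p$ lies in $B_{K/2}\setminus D_\delta$. This gives $\int_{B_K\setminus D_{\delta'}}|Q|\,dA\le\int_{B_{K/2}\setminus D_\delta}|Q|\,dA$, that is,
\[
\int_{B_K\setminus B_{K/2}}|Q|\,dA\le\int_{D_{\delta'}\setminus D_\delta}|Q|\,dA\lesssim\delta^{-k}\cdot\delta^{k+1}.
\]
Letting $\delta\to0$ we find $Q=0$, and hence $S=0$.
\end{proof}

\section{Critical points with prescribed indices}\label{sec_crit}
In this section $a=0$ and $b+c\ge2$. The integers $k,m\ge2$ are those of \eqref{eq_kappa0}, and we write $\alpha=\alpha(k)$ and $\beta=\beta(m)$.

\begin{lemma}\label{lem_tie}
We have $\alpha=\beta$ if and only if $(b,c)=(3,2)$.
\end{lemma}
\begin{proof}
If $c>b$, then $\alpha-\beta=c^2-6c-1\ne0$. If $c=b$, then $\alpha-\beta=c^2-4c-1\neq0$. If $c<b$, then $k=2b-1$ and $2\le m\le b$, so $\alpha-\beta\ge(b-1)(b-3)$, with equality exactly when $m=b$. For $b=2$ the difference is $-1$, and for $b\ge4$ it is positive. For $b=3$ it vanishes exactly when $m=3$, that is, when $c=2$.
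\end{proof}

\subsection{Rescaling}
To a polynomial $g$ with $g_0\ne0$ and a scale $r>0$ we associate $q\in\cP_{N-1}$ by
\begin{equation}\label{eq_q}
q(u)=\frac{g'(ru)}{r\,g_0},\qquad q_i=\frac{(i+1)\,g_{i+1}\,r^{i-1}}{g_0}.
\end{equation}
Then $f(ru)/r=\phi_{q,r}(u)$, where
\[
\phi_{q,r}(u)=\frac{q(u)}{1+r^2\int_0^uq(t)\,dt}.
\]
This formula makes sense for all real $r$, and $\phi_{q,0}=q$. The $i$-th Taylor coefficient of $\phi_{q,r}$ is $q_i$ plus a real polynomial in $r,q_0,\dots,q_{i-1}$. For fixed $r$, the first $N$ Taylor coefficients of $\phi_{q,r}$ are therefore global coordinates on $\cP_{N-1}$.

Let $X_\eps$ be the set of pairs $(q,r)$ for which $\overline{\phi_{q,r}}$ has at least $b$ repelling and $c$ attracting fixed points in $B_\eps$. For generic $g$,
\[
g\in E_\rho\iff(q,r)\in X_{\rho/r}.
\]
An \emph{$l$-slice} of a set of pairs $(q,r)$ is the set of $(q_0,\dots,q_l)\in\C^{l+1}$ obtained by fixing $r$ and the $q_i$ with $i>l$.

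\begin{lemma}\label{lem_slice}
Let $(q^0,r^0)\in\cP_{N-1}\times\R$ and $l\le N-1$. Assume that $l=N-1$, or that $r^0=0$ and $2\le\deg q^0\le l$. Let $\phi^0=\phi_{q^0,r^0}$.
\begin{itemize}
\item[(i)] There is a neighborhood $O$ of $(q^0,r^0)$ such that the $l$-slices of $O\cap X_\eps$ have volume $\lesssim\eps^\alpha$, uniformly in the slice and in $\eps>0$.
\item[(ii)] Suppose that $\phi^0$ satisfies \eqref{eq_base} and has $R(x)=\varsigma x^k+O(x^{k+1})$, where $\varsigma\ne0$ and $\varsigma(b-c)\ge0$. Let $O$ be any neighborhood of $(q^0,r^0)$. Then the $l$-slices of $O\cap X_\eps$ have volume $\gtrsim\eps^\alpha$, uniformly for small $\eps$ and for $(r,(q_i)_{i>l})$ close to $(r^0,(q^0_i)_{i>l})$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We take $O$ bounded, so only small $\eps$ matter. If $\phi^0(0)\ne0$ or $|(\phi^0)'(0)|\ne1$, then nearby maps have at most one fixed point near $0$, and $O\cap X_\eps$ is empty for small $O$ and $\eps$. Otherwise we may assume \eqref{eq_base}. Indeed, for $|\lambda|=1$ the rotation $q(u)\mapsto\lambda q(\lambda u)$ acts in the same way on $\phi_{q,r}$, and it preserves $X_\eps$, degrees and volumes of slices.

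Let $(q,r)\in O\cap X_\eps$. Between two zeros of $R$ at which $R'$ has the same strict sign there is another zero. So $R$ has at least $\max\{b+c,2b-1,2c-1\}=k$ zeros in $(-\eps,\eps)$. By Rolle's theorem each of $R,\dots,R^{(k-1)}$ vanishes in this interval. Also, $|Y|<\eps$ at some point of it. As $R^{(k)}$ and $Y'$ are uniformly bounded,
\[
|Y(0)|\lesssim\eps,\qquad|R_i|\lesssim\eps^{k-i},\quad0\le i<k .
\]
Thus $\Lambda(\phi_{q,r})$ lies in a box of volume $O(\eps^\alpha)$ that shrinks to the origin. If $\Lambda(\phi^0)\ne0$, then $O\cap X_\eps$ is again empty for small $O$ and $\eps$. If $\Lambda(\phi^0)=0$, then by Proposition \ref{prop_trans} the map $(q_0,\dots,q_l)\mapsto\Lambda(\phi_{q,r})$ is a submersion at the base point. We complete $\Lambda$, by some of the real and imaginary parts of $q_0,\dots,q_l$ and by $r$ and $(q_i)_{i>l}$, to a system of local coordinates. On each slice this gives a chart whose Jacobian is uniformly bounded above and below. The estimate follows.

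(ii) Fix a real polynomial $\chi(t)=\sum_{i\le k}\chi_it^i$ with $\chi_k=\varsigma$ and with $k$ simple zeros in $(-\frac14,\frac14)$. Let $\theta$ be small, and shrink $O$ so that $|R_k-\varsigma|\le\theta$ on $O$. In the charts just described, the conditions
\[
|Y(0)|\le\theta\eps,\qquad|R_i-\chi_i\eps^{k-i}|\le\theta\eps^{k-i},\quad0\le i<k,
\]
define a subset of volume $\gtrsim\eps^\alpha$ of each slice of $O$ that is close enough to the base point. They imply $\eps^{-k}R(\eps t)=\chi(t)+O(\theta+\eps)$ in $C^1[-1,1]$. Hence $R$ has $k$ simple zeros in $(-\eps/4,\eps/4)$. The derivative $R'$ has the sign of $\varsigma$ at $\lceil k/2\rceil\ge\max\{b,c\}$ of them, and the opposite sign at the other $\lfloor k/2\rfloor\ge\min\{b,c\}$. Since $|Y'|\le1$ near the base point, the corresponding fixed points lie in $B_\eps$.
\end{proof}

\subsection{The volume estimate}

\begin{prop}\label{prop_crit}
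If $a=0$ and $b+c\ge2$, then $v(\rho)\asymp\Theta_\rho(0,b,c)$.
\end{prop}
\begin{proof}
Steps 1--3 prove the upper bound. In them, $g\in E_\rho\cap\Omega$ is generic and $r_0\in(0,1)$ is a small constant. We call $g$ \emph{steep at $r$} if $|g_0|\le\max_{i\ge3}|g_i|r^{i-2}$.

\step{1} If $g$ is steep at some $r\in[\rho,r_0]$, then
\begin{equation}\label{eq_steep}
|g_0|\lesssim r^{m-1},\qquad|g_i|\lesssim r^{m+1-i},\quad1\le i\le m .
\end{equation}
To see this, let $n\ge1$ be dominant for $g-g_0$ at a scale $s\in[10r,10Cr]$, as in Lemma \ref{lem_dom}. Steepness gives $|g_n|s^n\ge10s^2|g_0|$. If $r_0$ is small, \eqref{eq_dom} shows that on $\partial B_s$
\[
3s|g|\le(0.3+3.03s^2)|g_n|s^{n-1}<0.99\,|g_n|s^{n-1}\le|g'| .
\]
Lemma \ref{lem_count} applies with $\nu=n-1$, so $c\le(\nu-1)_+$ and $b\le\nu+(\nu-1)_+$. As $b+c\ge2$, this forces $\nu\ge2$ and then $\nu\ge m$. Now \eqref{eq_steep} follows from $|g_0|\le s^{n-2}$ and $|g_i|\le s^{n-i}$, $1\le i<n$.

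In particular, the polynomials that are steep at $\rho$ have volume $\lesssim\rho^{2(m-1)+m(m+1)}=\rho^\beta$.

\step{2} Suppose that $g$ is not steep at $\rho$. Among the scales $2\rho,4\rho,\ldots$ not exceeding $r_0$, let $r$ be the first at which $g$ is steep, or the last one if there is no such scale. Put $\eps=\rho/r$ and define $q$ by \eqref{eq_q}. We claim that $q$ lies in a closed polydisk $\mathcal K\subset\cP_{N-1}$, centered at $0$, that depends only on $N$.

Since $g$ is not steep at $r/2$, we have $|q_i|\le N2^N$ for $i\ge2$. Let $A=|q_0|+|q_1|$. The equation
\[
q(u)=\bar u\Big(1+r^2\int_0^uq\Big)
\]
has two distinct solutions in $B_\eps\subset B_1$. On $B_\eps$, the size and the Lipschitz constant of its right-hand side are at most $1+C\rho(1+A)$. Taking the difference quotient of the equation at the two solutions bounds $|q_1|$, and evaluating it at one of them then bounds $|q_0|$. The result is $A\lesssim1+\rho A$, so $A\lesssim1$.

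If $g$ is not steep at $r$, then $r_0/2<r\le r_0$. We cover $\mathcal K\times[0,1]$ by finitely many neighborhoods from Lemma \ref{lem_slice}(i) with $l=N-1$. For fixed $g_0$ the map $q\mapsto(g_1,\dots,g_N)$ has bounded Jacobian. So these polynomials have volume $\lesssim\eps^\alpha\lesssim\rho^\alpha$.

\step{3} Now fix $r$ and consider the $g$ from Step 2 that are steep at $r$. For them, $\max_{i\ge2}|q_i|\ge1$. For $2\le l\le N-1$ the set
\[
\mathcal K_l=\{q\in\mathcal K\cap\cP_l:\ \max_{i\ge2}|q_i|\ge1\}
\]
is compact and consists of polynomials of degree between $2$ and $l$. We cover $\mathcal K_l\times\{0\}$ by finitely many neighborhoods from Lemma \ref{lem_slice}(i). This yields $\eta_1\in(0,1)$, independent of $r_0$ and $l$, with the following property: if $r\le\eta_1$ and $|q_i|\le\eta_1$ for $i>l$, then
\begin{equation}\label{eq_slice}
\vol\{(q_0,\dots,q_l)\in\mathcal K_l:\ (q,r)\in X_\eps\}\lesssim\eps^\alpha .
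\end{equation}
We take $r_0\le\eta_1$.

Let $l$ be the least integer in $[m,N-1]$ such that $Nr^l\le\eta_1|g_0|$ or $l=N-1$. It depends only on $r$ and $g_0$. Since $g\in\Omega$, \eqref{eq_q} gives $|q_i|\le\eta_1$ for $i>l$, and consequently $(q_0,\dots,q_l)\in\mathcal K_l$. In addition,
\[
|g_0|\lesssim r^{l-1},
\]
by \eqref{eq_steep} if $l=m$ and by minimality if $l>m$. Fix $g_0$ and the $g_i$ with $i>l+1$. By \eqref{eq_q} and \eqref{eq_slice}, the possible $(g_1,\dots,g_{l+1})$ have volume
\[
\lesssim\eps^\alpha\prod_{i=0}^l|g_0r^{1-i}|^2\lesssim\eps^\alpha r^{l(l+1)} .
\]
Integration over $g_0$ gives $\eps^\alpha r^{\beta(l)}\le\eps^\alpha r^\beta$. Summing over $l$ and over the scales, we obtain
\[
v(\rho)\lesssim\rho^\alpha+\sum_{t\ge0:\ 2^t\rho\le r_0}(2^t\rho)^\beta\,2^{-t\alpha}.
\]
This is $O(\rho^{\min\{\alpha,\beta\}})$ if $\alpha\ne\beta$, and $O(\rho^\alpha\log(1/\rho))$ if $\alpha=\beta$. By Lemma \ref{lem_tie}, the upper bound is proved.

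\step{4} We show that $v(\rho)\gtrsim\rho^\alpha$ and $v(\rho)\gtrsim\rho^\beta$. For the first bound, choose $\varsigma=\pm1$ with $\varsigma(b-c)\ge0$, and $q^0$ with real coefficients such that $\phi_{q^0,1}(u)=u+\varsigma u^k+O(u^{k+1})$. For this function $Y=0$ and $R(x)=\varsigma x^k+O(x^{k+1})$. Apply Lemma \ref{lem_slice}(ii) with $l=N-1$, $r=1$ and $\eps=\rho$, and let $g_0$ range over $1\le|g_0|\le2$.

For the second bound, and for Step 5, consider at a small scale $r$ the polynomials with
\begin{equation}\label{eq_box}
r^{m-1}\le|g_0|\le2r^{m-1},\qquad|g_i|\le1\quad(i>m+1).
\end{equation}
They satisfy $q_i=O(r)$ for $i>m$. Suppose that, for each choice of these coefficients, $(q_0,\dots,q_m)$ ranges over a uniformly bounded set of volume at least $V$. By \eqref{eq_q}, $g$ then ranges over a uniformly bounded set of volume $\gtrsim r^\beta V$.

Let $p$ be a polynomial of degree $m$ as in Theorem \ref{th_geyer}. Choose $K$ so that $B_K$ contains its zeros and the $m-1$ points of that theorem, and so that $|p|>4K$ on $\partial B_K$. Take $r=\rho/K$ and let $(q_0,\dots,q_m)$ range over a small fixed neighborhood of $p$. Then $q$ and $\phi_{q,r}$ are uniformly close to $p$ on $B_{2K}$. For generic $g$, Lemma \ref{lem_count} applies with $s=\rho$ and $\nu=m$, and there are $m-1\ge c$ maxima in $B_\rho$. Hence there are $2m-1\ge b$ saddles, and $v(\rho)\gtrsim\rho^\beta$.

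\step{5} It remains to produce the logarithm for $(b,c)=(3,2)$, where $k=5$, $m=3$ and $\alpha=\beta=16$. Let
\[
q^0(u)=u+\ii u^2-u^3 .
\]
For this polynomial, $Y$ solves $2Y+x^2-Y^2-3x^2Y+Y^3=0$, and $R=-2xY-x^3+3xY^2$. Therefore
\[
Y(x)=-\tfrac12x^2-\tfrac58x^4+O(x^6),\qquad R(x)=2x^5+O(x^7).
\]
We apply Lemma \ref{lem_slice}(ii) at $(q^0,0)$, with $l=3$ and a bounded neighborhood on which $|q_2-\ii|<\frac14$. Let $K$ be a large constant. For each $r\in[K\rho,1/K]$, the polynomials \eqref{eq_box} then provide a subset of $E_\rho$, up to a null set, of volume $\gtrsim r^{16}(\rho/r)^{16}=\rho^{16}$. On this subset $\frac34<|3g_3r/g_0|<\frac54$. The subsets belonging to different dyadic values of $r$ are thus disjoint, and there are $\asymp\log(1/\rho)$ of them.
\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{sec_proof}
In Steps 1--3 we assume that $a\ge1$ or $b+c\ge2$.

\step{1} Let $\mathcal B=\{g\in\cP_N:\sum_ii!\,|g_i|^2\le1\}$. The law of $(\xi_0,\dots,\xi_N)$ is rotation invariant and $E_\rho$ is a cone. Together with Propositions \ref{prop_zeros} and \ref{prop_crit}, this gives
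\[
\PP[G_N\in E_\rho]=\frac{\vol(E_\rho\cap\mathcal B)}{\vol\mathcal B}\asymp v(\rho)\asymp\Theta_\rho(a,b,c).
\]
Membership in $E_\rho$ means that there exist $a+b+c$ points satisfying certain polynomial equations and inequalities. By the Tarski--Seidenberg theorem, $\{(\rho,g):0<\rho<1,\ g\in E_\rho\cap\mathcal B\}$ is semialgebraic. So \eqref{eq_clr} applies, and its exponents must be those of $\Theta_\rho$. Choosing $N>\kappa(a,b,c)+5$ in Proposition \ref{prop_trunc}, we obtain the assertion on $\Pi_\rho(a,b,c)$.

\step{2} Let $\cN_\rho=\Nz+\Np+\Nm$ and let $K\ge2$ be an integer. The exponents $\kappa(K,0,0)$, $\kappa(0,K,0)$ and $\kappa(0,0,K)$ are at least $K$, so Step 1 gives $\PP[\cN_\rho\ge3K]\lesssim_K\rho^K$. We cover $B_1$ by at most $C\rho^{-2}$ disks of radius $\rho$ and use stationarity to get
\[
\PP[\cN_1\ge3CK\rho^{-2}]\lesssim_K\rho^{K-2}.
\]
As $K$ is arbitrary, $\cN_1$ has finite moments of all orders. By the Cauchy--Schwarz inequality,
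\begin{equation}\label{eq_tail}
\E\big[\cN_\rho^{\,a+b+c}\,1_{\cN_\rho\ge3K}\big]\lesssim_K\rho^{K/2}.
\end{equation}

\step{3} For integers $x\ge0$ we can write $(x)_a=\sum_{a'\ge a}w_a(a')1_{x\ge a'}$, with $w_a\ge0$ and $w_a(a)=a!$. Taking $K$ large in \eqref{eq_tail}, we find
\[
M_\rho(a,b,c)=\sum w_a(a')\,w_b(b')\,w_c(c')\,\Pi_\rho(a',b',c')+o\big(\Theta_\rho(a,b,c)\big),
\]
where the sum runs over $a\le a'\le3K$, $b\le b'\le3K$ and $c\le c'\le3K$. Each quotient $\Pi_\rho(a',b',c')/\Pi_\rho(a,b,c)$ is at most $1$. By Step 1 it is asymptotic to a constant times powers of $\rho$ and $\log(1/\rho)$, so it converges. Hence $M_\rho(a,b,c)/\Pi_\rho(a,b,c)$ has a finite limit, which is at least $a!\,b!\,c!$.

\step{4} For the remaining triples $(0,1,0)$ and $(0,0,1)$, the moments are given by \eqref{eq_first}. The probabilities have the same asymptotics, because $x-(x)_2\le1_{x\ge1}\le x$ and the second factorial moments are $O(\rho^7)$. \qed

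\begin{proof}[Proof of Corollary \ref{coro_main}]
Parts (i)--(iii) follow by evaluating $\kappa$. For (iv) we use $\E(\Nc)_\ell=\sum_{b+c=\ell}\binom\ell bM_\rho(0,b,c)$. Subject to $b+c=\ell$, the least value of $k$ in \eqref{eq_kappa0} is $\ell$, and the least value of $m$ is $\lceil(\ell+2)/3\rceil$. The leading exponent is therefore $\min\{\alpha(\ell),\beta(\lceil(\ell+2)/3\rceil)\}$. The first entry is smaller for $\ell=3$, and the second for $\ell=4$ and $\ell\ge6$. For $\ell=5$ both equal $16$, and the term $(b,c)=(3,2)$ dominates.
\end{proof}

\section{Appendix: second order constants}\label{sec_app}
We prove Proposition \ref{prop_const}. We use the classical formula for the moments of the distance between two uniform points of a disk,
\begin{equation}\label{eq_dist}
\frac1{\pi^2}\int_{B_\rho^2}|z-w|^t\,dA(z)\,dA(w)=d_t\,\rho^{t+4},\qquad d_t=\frac{2\,\Gamma(t+3)}{(t+2)\,\Gamma(2+t/2)\,\Gamma(3+t/2)} .
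\end{equation}
It gives $d_2=1$, $d_3=\frac{2048}{525\pi}$ and $d_{16}=\frac{4862}9$.

\subsection{A zero and a critical point}
By \cite[proof of Proposition 8.1]{HOR}, $M_\rho(1,1,0)$ is the integral over $B_\rho^2$ of $\pi^{-2}(8|z-w|^2+O(\rho^3))$. Hence $C_{1,1,0}=8d_2=8$.

By \cite[Lemmas 9.3, 11.1 and 11.2]{HOR}, $M_\rho(1,0,1)$ is the integral over $B_\rho^2$ of
\[
\frac{1+o(1)}{\pi^2}\,\E\Big[\tfrac14s^4|Z_2|^2\big(\tfrac1{36}s^6|Z_2|^2-|Z_1|^2\big)_+\Big]+O(\rho^{16.5}),\qquad s=|z-w|,
\]
where $(Z_1,Z_2)$ is a circular complex Gaussian vector with covariance $\operatorname{diag}(2,6)+O(\rho)$. We rescale $Z_1$ by $s^3$ and use dominated convergence. The limiting density of $Z_1$ at $0$ is $1/(2\pi)$, and $\int_\C(y-|\zeta|^2)_+\,dA(\zeta)=\pi y^2/2$. Also $\E|Z_2|^6\to3!\cdot6^3=36^2$. So the expectation is $(1+o(1))s^{16}/16$, and $C_{1,0,1}=d_{16}/16=2431/72$.

\subsection{Two critical points of the same index}
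By \cite[proof of Proposition 3.1 and Lemmas 4.3, 6.1, 7.1]{HOR},
\begin{gather*}
\E(\cN^\pm_\rho)_2=\frac{1+o(1)}{\pi^2}\int_{B_\rho^2}\frac{\sigma^\pm(|z-w|/2)}{3|z-w|^2}\,dA(z)\,dA(w),\\
\sigma^\pm(r)=r^2\,\E\big[(r^2B^2-A^2)1_{|A|<\pm rB}\big]+O(r^{11/2}).
\end{gather*}
Here $A=\im(Z_2\overline{Z_1})$, $B=|Z_2|^2+\frac13\im(Z_3\overline{Z_1})$, and $Z=(Z_1,Z_2,Z_3)$ is a circular complex Gaussian vector whose covariance tends, as $r\to0$, to
\[
\begin{pmatrix}8/3&0&4\ii\\0&6&0\\-4\ii&0&30\end{pmatrix}.
\]
We factor out the common phase so that $Z_1=s>0$, and substitute $Z_2=x+\ii rt$. The expectation becomes $r^3$ times the integral of $(B^2-s^2t^2)1_{s|t|<\pm B}$ against $2\pi s$ times the density of $Z$. On the support of this integrand $s|t|\le2|Z|^2$. The whole integrand is therefore bounded by the integrable function $Cs\exp(-\theta(s|t|+s^2+x^2+|Z_3|^2))$, for some $\theta>0$, and we may let $r\to0$ under the integral.

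In the limit, $s$ has density $\frac34se^{-3s^2/8}$ and $x$ has variance $3$. The density of $\im Z_2$ at $0$ is $(6\pi)^{-1/2}$. Moreover $\im Z_3=-\frac32s+y$, where $y$ is an independent centered Gaussian of variance $12$. Thus $B=x^2-\frac12s^2+\frac13sy$, and the integral in $t$ equals $\frac43B_\pm^3/s$. Hence
\[
\lim_{r\to0}\frac{\sigma^\pm(r)}{r^5}=\frac1{\sqrt{6\pi}}\int_0^\infty\E\big[(x^2-\tfrac12s^2+\tfrac13sy)_\pm^3\big]\,e^{-3s^2/8}\,ds=\tfrac13\,\E[W_\pm^3].
\]
For the last equality, regard $s$ as a centered Gaussian of variance $\frac43$. In standard Gaussian variables $B$ is then $3X_1^2-\frac23X_2^2+\frac43X_2X_3$, a quadratic form with eigenvalues $3$ and $(-1\pm\sqrt5)/3$. By \eqref{eq_dist},
\[
\lim_{\rho\to0}\frac{\E(\cN_\rho^\pm)_2}{\rho^7}=\frac{d_3}{288}\,\E[W_\pm^3]=\frac{64}{4725\pi}\,\E[W_\pm^3].
\]
This completes the proof of Proposition \ref{prop_const}. \qed

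\end{document}
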